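# Time–information uncertainty relations set by network size and cycle affinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time–information uncertainty relation bounds the speed of every observable by the square root of the Fisher information, but leaves open how large that information can be. Existing answers involve the entropy production or the number of jumps, and both grow without limit when a system runs through cycles. Here, we show that for Markov jump processes with time-independent rates, the cost of completed cycles can be deducted. Cycles then enter the speed limit only through their affinity, however often they are traversed. The leading term of the new bound is asymptotically exact, and its logarithmic factor cannot be removed. For $N$ states and cycle affinities up to $\mathcal F$, it gives a speed limit that is independent of the rates and of the initial distribution. At time $t$, the largest possible speed is $[1+o(1)]\sqrt N/t$ whenever $\mathcal F\ll\sqrt{N/\ln N}$. In general it is of order $[\sqrt N+\min(\mathcal F,N)]/t$, up to constants for networks with a bounded number of independent cycles and up to a factor $\sqrt{\ln N}$ for all networks.

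---

Enzymes, molecular motors, and chemical clocks consume fuel as they cycle through their states. Much of this consumption leaves the probability distribution unchanged. A limit on how quickly observables evolve should therefore distinguish the dissipation that moves probability from the dissipation that only circulates it.

Nicholson, García-Pintos, del Campo, and Green [1], and Ito and Dechant [2], showed that any observable $A$ with values $a_x$ obeys

$$
\frac1{\tau_{\mathcal A}}:=\frac{|\sum_x\dot p_xa_x|}{\Delta A}\le\sqrt{I_F},\qquad I_F=\sum_x\frac{\dot p_x^2}{p_x},\tag{1}
$$

where $\Delta A$ is the standard deviation. This relation has been extended to several observables [3] and to open quantum systems [4]. The surprisal rate always saturates it, so a stronger statement about all observables has to constrain $I_F$ itself. For jump processes with constant rates $w_{xy}$ from $x$ to $y$, Nishiyama and Hasegawa [5,6] bounded $I_F$ by the entropy production $\Sigma$ and the mean number of jumps $K$ in $[0,t]$ (we set $k_B=1$). Their argument, which is that of the thermodynamic and kinetic uncertainty relations [7–9], gives

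$$
t^2I_F\le\Pi:=\int_0^t\!du\sum_{x<y}\frac{(p_xw_{xy}-p_yw_{yx})^2}{p_xw_{xy}+p_yw_{yx}}\le\min\Big(\frac\Sigma2,K\Big).\tag{2}
$$

In a driven network, all three costs grow linearly in time. The excess entropy production [10,11] avoids this growth, but it depends on the time-resolved dynamics and is unbounded even for a fixed network with detailed balance. Other recent bounds concern the population gain of one state [12] or the vicinity of a steady state [13]. Limits that require no knowledge of the rates are known for steady-state currents [14], correlations and eigenvalues [15,16], and first-passage times [17]. To our knowledge, the affinity has not been shown to limit the speed in Eq. (1) far from a steady state.

How much of the cost in Eq. (2) is needed for speed? How strongly must a network be driven before it can outpace every undriven network of the same size? We address both questions by subtracting cycles from the time-integrated jump counts.

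**Subtraction of cycles**

Consider a master equation on $N$ states with time-independent rates. Neither detailed balance nor a particular initial distribution is assumed, so $t$ can be the time since the last change of any control parameter. The mean number of jumps from $x$ to $y$ is

$$
n_{xy}=t\,\bar p_xw_{xy},\qquad \bar p_x=\frac1t\int_0^tp_x(u)\,du .
$$

A cycle $c$ is a closed, self-avoiding sequence of at least three states. We assign to its $i$th edge a forward count $f_i$ and a backward count $b_i\ge0$, such that $f_i-b_i=J_c>0$ is the same on every edge. Its bias is

$$
\theta_c=\sum_{i\in c}\frac{f_i-b_i}{f_i+b_i}.
$$

Multiplying all counts by a common factor does not change $\theta_c$.

A finite family of cycles is *admissible* if the counts it assigns to each transition $x\to y$ add up to at most $n_{xy}$. Let $r_{xy}\ge0$ be the counts left over, and define

$$
P=\sum_{x<y}\frac{(r_{xy}-r_{yx})^2}{r_{xy}+r_{yx}},\qquad \Theta=\max_c\theta_c,\qquad \Xi=\sum_c\theta_c .\tag{3}
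$$

Terms $0/0$ are omitted, and $\Theta=\Xi=0$ for the empty family.

**Time–information uncertainty relation**

Let $\Lambda(z)=\sqrt{\tfrac83\ln(6z+12)}$. Our first main result is that, for every admissible family and every observable,

$$
\boxed{\ \frac t{\tau_{\mathcal A}}\le t\sqrt{I_F}\le\sqrt P+(\Theta+2)\,\Lambda\big(\sqrt P+\Theta\big).\ }\tag{4}
$$

Neither the number of cycles nor their currents appear on the right-hand side. When there are few cycles, the logarithm multiplying their bias can be removed:

$$
t\sqrt{I_F}\le2\sqrt P+\Xi+3\Lambda\big(\sqrt P+\Xi\big).\tag{5}
$$

Both inequalities are proved in the Supplemental Material (SM I–III).

For the empty family, the Cauchy–Schwarz inequality gives $P\le\Pi$. Equation (4) therefore always recovers $t\sqrt{I_F}\le\sqrt\Pi$ up to the additive term $2\Lambda(\sqrt\Pi)$. With cycles subtracted, it can be smaller than $\sqrt\Pi$ by an arbitrarily large factor, as the models below show.

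**Dissipation and affinity**

Now suppose that every transition has a reverse. The affinity $\mathcal F_c=\sum_{x\to y\in c}\ln(w_{xy}/w_{yx})$ is the entropy produced in one turn of the cycle $c$. We describe the network by three numbers:

- $\mathcal F\ge0$, an upper bound on the affinities of all its cycles;
- $\ell\le N-1$, the number of edges in its longest self-avoiding path;
- $\kappa$, its number of independent cycles.

There is always an admissible family for which (SM IV)

$$
P\le\ell\tanh\frac{\Sigma_0}{2\ell},\qquad \Theta\le\min\Big(\frac{\mathcal F}2,N\Big),\qquad \Xi\le\kappa\,\Theta,\tag{6}
$$

where

$$
\Sigma_0=\Sigma-\sum_cJ_c\mathcal F_c\ \ge 0.
$$

In particular, $P\le\min(\Sigma_0/2,\ell)$. Relative to Eq. (2), the entropy produced by completed cycles has been deducted, and the number of jumps has been replaced by a path length.

Using only $P\le N-1$ removes all kinetic information:

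$$
\frac t{\tau_{\mathcal A}}\le\sqrt{N-1}+\Big(\frac{\mathcal F}2+2\Big)\Lambda\Big(\sqrt N+\frac{\mathcal F}2\Big).\tag{7}
$$

This bound can be evaluated without solving the master equation or knowing any individual rate.

**Maximum speed of a network**

Let $V_\kappa(N,\mathcal F)$ be the supremum of $t/\tau_{\mathcal A}$ over networks with at most $N$ states, at most $\kappa$ independent cycles, and affinities at most $\mathcal F$. The supremum includes all such rates and all initial distributions, observables, and times. We write $V$ when $\kappa$ is unrestricted. Because Eq. (1) is attained, these are also the suprema of $t\sqrt{I_F}$.

Our second main result is that there are universal constants $C_1,C_2>0$ such that, for all $N\ge2$ and $\kappa\ge1$,

$$
C_1\big[\sqrt N+\min(\mathcal F,N)\big]\le V_\kappa\le C_2\big[\sqrt N+\min(\kappa,\sqrt{\ln N})\min(\mathcal F,N)\big].\tag{8}
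$$

Moreover, as $N\to\infty$,

$$
V=[1+o(1)]\sqrt N\qquad\text{if }\ \mathcal F=o\big(\sqrt{N/\ln N}\big).\tag{9}
$$

The upper bounds follow by inserting Eq. (6) into Eqs. (4) and (5), since $\Lambda(\sqrt N+N)=O(\sqrt{\ln N})$ and $\Lambda(z)=O(1+z)$. The lower bounds come from the chain and ring described below.

Driving thus has a threshold. A fixed affinity does not raise the maximum speed of a large network at leading order, however many cycles it drives and however much power they consume. An affinity much larger than $\sqrt N$ does raise it, and one cycle is then enough.

**Thermodynamic observables**

**I. Energy and entropy.** Choosing the state energy $\epsilon_x$ or the surprisal $I_x=-\ln p_x$ as the observable gives

$$
|\dot U|\le\frac Vt\,\Delta\epsilon,\qquad|\dot S|\le\frac Vt\,\Delta I,
$$

with $V$ bounded by the right-hand side of Eq. (7). When no work is done, $\dot U$ is the heat flux. These are the energy and entropy relations of Ref. [1], with the unknown Fisher information replaced by properties of the network.

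**II. Finite changes.** Reference [1] calls two values of an observable distinguishable when their separation is nonzero and at least $\Delta A_1+\Delta A_2$. For a fixed observable measured at times $0<t_1<t_2$, this requires (SM IV)

$$
t_2/t_1\ge e^{\pi/(2V)}.\tag{10}
$$

A switch that acts after a delay $t_1$ therefore takes at least $\pi t_1/(2V)$ to complete. Conversely, an observed sharp switch implies that the system has many states or a large affinity.

**Model systems and saturation**

*Biased chain.* Take a linear chain of $\ell$ edges with a fixed ratio $e^\alpha>1$ of forward to backward rates. For a suitable initial state and time (SM V), both sides of Eq. (4) equal

$$
[1+o(1)]\sqrt{\ell\tanh(\alpha/2)}\qquad(\ell\to\infty),
$$

even when $P$ is replaced by its bound in Eq. (6). The coefficient of $\sqrt P$ and the hyperbolic tangent are therefore exact at every dissipation per step. Taking $\alpha$ large gives the lower bound in Eq. (9).

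*Chain with a futile cycle.* Add an independent three-state ring, in its steady state, with forward rate $2\Gamma$ and backward rate $\Gamma$. The Fisher information does not change, but $\Pi$ increases by $\Gamma t/3$. Equation (2) thus becomes arbitrarily loose as $\Gamma$ grows. Subtracting the triangles leaves $P$ unchanged and gives $\Theta=1$, so Eq. (4) remains asymptotically exact, uniformly in $\Gamma$.

*Driven ring.* A ring of $R\ge4$ states with rate ratio two has affinity $R\ln2$. It reaches $t\sqrt{I_F}\ge R/(24e)$ (SM VI). Choosing $R=\lfloor\min(\mathcal F,N)\rfloor$ gives the second term of the lower bound in Eq. (8). If $\min(\mathcal F,N)<4$, the chain alone suffices.

*Several rings.* A product of slightly detuned rings has an admissible family with $\Theta\to\infty$ and $P=O(\Theta)$, while $t\sqrt{I_F}$ is at least a constant times $\Theta\sqrt{\ln\Theta}$ (SM VI). The second term of Eq. (4), including its logarithm, is therefore attained up to a constant.

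**Conclusions**

Circulation can dominate the dissipation of a system while contributing little to its speed. We have shown that completed cycles enter the time–information uncertainty relation only through their bias, which the affinity controls. The remaining cost is at most the length of one self-avoiding path. Together, these facts determine how the greatest possible speed depends on network size and driving force.

Unlike Eq. (1), the results assume Markov dynamics with constant rates during $[0,t]$. Some restriction of this kind is necessary, because an abrupt protocol makes $t\sqrt{I_F}$ arbitrarily large even for two states. The constants in the logarithmic terms are not optimized, and Eq. (2) remains the better bound when $\Pi$ is small. For networks with many cycles, we have not decided whether the factor $\sqrt{\ln N}$ in Eq. (8) is needed. The product of rings does not settle this, because it also contains cycles of much larger affinity than those subtracted.

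## Supplemental

Sections I–III prove Eqs. (4) and (5). There we choose the unit of time so that $t=1$, and we denote intermediate times by $u$. We discard states that are never occupied, so that $p_x(u)>0$ for $u>0$. A stationary initial distribution is trivial. Otherwise $I_F(u)>0$ for all $u>0$, because the propagator is invertible. We write

$$
v=\sqrt{I_F},\qquad s_x=\frac{\dot p_x}{p_x},\qquad h_x=\frac{p_x}{\bar p_x},\qquad g_x=\sqrt{h_x}.
$$

Then $p_xw_{xy}=h_xn_{xy}$ and $\int_0^1h_x\,du=1$.

We use the standard decomposition of a flow, applied to steady states in Refs. [14,15]. Given a current, choose a directed cycle along which it is positive, subtract its smallest value around that cycle, and repeat. Each step removes from the support an edge that lies on a cycle, so there are at most $\kappa$ steps. No edge current increases in magnitude or reverses its direction, and the divergence is preserved. What remains has no directed cycle. It is therefore a sum of flows along self-avoiding paths from sources to sinks, with total flux equal to the total source strength.

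**I. Instantaneous inequality:** For any function $\phi$ of the state, the master equation gives

$$
\sum_x\phi_x\dot p_x=\sum_{x\ne y}p_xw_{xy}(\phi_y-\phi_x),\qquad
\sum_x\phi_x\ddot p_x=\sum_{x\ne y}s_xp_xw_{xy}(\phi_y-\phi_x).
$$

Applying these to $\dot I_F=\sum_x(2s_x\ddot p_x-s_x^2\dot p_x)$ yields the monotonicity of the Fisher information [2]:

$$
G:=-\dot I_F=\sum_{e=\{x,y\}}T_e\,(s_y-s_x)^2\ge0,\qquad T_e=h_xn_{xy}+h_yn_{yx}.
$$

For a current $z_{xy}=-z_{yx}$ on the edges with $T_e>0$, define the norm $\|z\|^2=\sum_ez_e^2/T_e$. If $\sum_xz_{xy}=\dot p_y$ for every $y$, then

$$
I_F=\sum_{x<y}z_{xy}(s_y-s_x)\le\|z\|\sqrt G.\tag{S1}
$$

As in the theory of excess entropy production [10,11], we may use any current with this divergence.

Split each edge into *links*, one for each cycle that uses it and one for the leftover counts. Empty links are omitted. For a link from $x$ to $y$ with forward and backward counts $f$ and $b$, set

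$$
a=f+b,\qquad J=f-b,\qquad m=\frac{fh_x+bh_y}a .
$$

Then $T_e$ is the sum of $am$ over the links of $e$. If a current $z$ is a sum of link currents $z_l$, the Cauchy–Schwarz inequality gives

$$
\|z\|^2\le\sum_l\frac{z_l^2}{a_lm_l}.\tag{S2}
$$

The actual current on a link is

$$
fh_x-bh_y=\frac{2fb}a(h_x-h_y)+Jm .
$$

Accordingly, write the actual current as $z^{(1)}+z^{(2)}+z^{(3)}$. Here $z^{(1)}$ collects the first term on all links, $z^{(2)}$ collects $Jm$ on leftover links, and $z^{(3)}$ collects $Jm$ on cycle links.

For $z^{(1)}$, use $4fb\le a^2$ and

$$
a^2m-fb(g_x+g_y)^2=(fg_x-bg_y)^2\ge0 .
$$

Each link then contributes at most $a(g_x-g_y)^2$ to Eq. (S2), so

$$
\|z^{(1)}\|^2\le H:=\sum_{x\ne y}n_{xy}(g_x-g_y)^2 .
$$

For $z^{(2)}$, Eq. (S2) and $\int_0^1m\,du=1$ give

$$
\|z^{(2)}\|^2\le\rho:=\sum_{\text{leftover}}\frac{J^2m}a,\qquad\int_0^1\rho\,du=P .
$$

We treat $z^{(3)}$ in two ways.

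*(a) Largest bias.* Let $\mu_c=\min_{x\in c}h_x$. Subtract the uniform current $J_c\mu_c$ around each cycle, which preserves the divergence. Each $m_i$ lies between the smallest and largest values of $h$ on $c$. Writing $\delta_ig$ for the change of $g$ across the $i$th edge, we have

$$
\frac{(m_i-\mu_c)^2}{m_i}\le4\big(\max_cg-\min_cg\big)^2\le\Big(\sum_{k\in c}|\delta_kg|\Big)^2\le H_c\sum_{k\in c}\frac1{a_k},
$$

where $H_c=\sum_{k\in c}a_k(\delta_kg)^2$. The middle step holds because two disjoint arcs join the maximum to the minimum. This estimate plays the role of the isoperimetric inequality in Ref. [15].

Since $\theta_c=J_c\sum_i1/a_i$, the cycle contributes at most $\theta_c^2H_c$ to Eq. (S2). Also $\sum_cH_c\le H$. The modified $z^{(3)}$ therefore has norm at most $\Theta\sqrt H$.

*(b) Total bias.* Instead, apply the flow decomposition to the full instantaneous current, and let $z$ be the path part. Its total flux is $\frac12\sum_x|\dot p_x|\le v/2$. On each edge, $|z_e|$ is bounded both by $v/2$ and by the magnitude of the actual current. Hence

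$$
|z_e|\le|z^{(1)}_e|+|z^{(2)}_e|+\min\big(|z^{(3)}_e|,v/2\big).
$$

The squared norm of the last term is at most

$$
\frac v2\sum_e\frac{|z_e^{(3)}|}{T_e}\le\frac v2\sum_c\sum_{i\in c}\frac{J_cm_i}{a_im_i}=\frac{\Xi v}2 .
$$

Set $(B,\xi)=(1+\Theta,0)$ in case (a) and $(B,\xi)=(1,\Xi)$ in case (b). In both cases, Eq. (S1) and the triangle inequality give

$$
I_F\le\sqrt G\,\Big[\sqrt\rho+B\sqrt H+\sqrt{\xi v/2}\,\Big].\tag{S3}
$$

**II. Information relative to the time average:** Define

$$
D(u)=\sum_xp_x\ln h_x\ge0,\qquad L(u)=1+D(u).
$$

We show that $L$ controls the later values of $H$, and that the speed controls $L$.

The inequality $\ln z\le z-1$, applied to $z=g_y/g_x$, gives

$$
h_x\ln(h_y/h_x)\le h_y-h_x-(g_y-g_x)^2 .
$$

Integrating the master equation gives $\sum_x(n_{xy}-n_{yx})=p_y(1)-p_y(0)$. Therefore

$$
\dot D=\sum_{x\ne y}n_{xy}h_x\ln\frac{h_y}{h_x}\le-H+\sum_yh_y\,[p_y(1)-p_y(0)] .
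$$

The integral of the last sum over any subinterval of $[0,1]$ is at most $\sum_yp_y(1)=1$. Since $D(1)\ge0$,

$$
\int_u^1H\,du'\le L(u).\tag{S4}
$$

Next, fix $0<u<1$ and take a smooth function $\chi$ with $\chi(u)=1$ and $\chi(1)=0$. Then $p_x(u)=-\int_u^1(\dot\chi+\chi s_x)p_x\,du'$, so

$$
p_x(u)^2\le\bar p_x\int_u^1(\dot\chi+\chi s_x)^2p_x\,du' .
$$

Divide by $\bar p_x$ and sum over $x$. The cross term vanishes because $\sum_xp_xs_x=0$. As $v$ is nonincreasing,

$$
\sum_x\frac{p_x(u)^2}{\bar p_x}\le\int_u^1\big[\dot\chi^2+v(u)^2\chi^2\big]du' .
$$

For $\chi(u')\propto\sinh[v(u)(1-u')]$, the integral equals $v(u)\coth[v(u)(1-u)]$. By Jensen's inequality, the left-hand side is at least $e^{D(u)}$. With $\coth z\le1+1/z$, we obtain

$$
e^{L(u)-1}\le v(u)+\frac1{1-u}.\tag{S5}
$$

This is a single-time counterpart of the known bounds on mutual information by Fisher information [18].

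**III. Proof of the uncertainty relations:** Let $\tau=1/v$, so that $d\tau^2/du=G/I_F^2$. Dividing Eq. (S3) by $I_F$ gives

$$
1\le\sqrt{\frac{d\tau^2}{du}}\,\big(\sqrt\rho+B\sqrt H\big)+\sqrt{\xi\,\frac{d\tau}{du}} .
$$

Integrate over $[u,u']\subset(0,1]$. The Cauchy–Schwarz inequality and Eq. (S4) yield

$$
u'-u\le\tau(u')\big[\sqrt P+B\sqrt{L(u)}\big]+\sqrt{\xi\,\tau(u')(u'-u)} .
$$

In terms of $X=(u'-u)\,v(u')$, this reads

$$
X\le\sqrt P+B\sqrt{L(u)}+\sqrt{\xi X}.\tag{S6}
$$

Let $M=\sqrt P+B+\xi\ge1$. Using $\sqrt{\xi X}\le(\xi+X)/2$ and $L\ge1$, we also have

$$
X\le2\sqrt P+2B\sqrt{L(u)}+\xi\le2M\sqrt{L(u)}.\tag{S7}
$$

We now eliminate $L$. For $u\le1/2$, Eq. (S7) on the interval $[u/2,u]$ gives $v(u)\le4M\sqrt{L(u/2)}/u$. Insert this into Eq. (S5) and use $1/(1-u)\le1/u$:

$$
L(u)\le\ln\frac{5eM}u+\frac12\ln L(u/2)\le\ln\frac{5eM}u+\frac15L(u/2).
$$

The last step uses $\ln L\le L/e$. The function $L$ is bounded by $1-\ln\min_x\bar p_x$, so the inequality can be iterated indefinitely:

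$$
L(u)\le\sum_{k\ge0}5^{-k}\ln\frac{5eM2^k}u=\frac54\ln\frac{5eM}u+\frac5{16}\ln2\le\frac43\ln\frac{5eM}u .
$$

Here we used $5eM/u\ge10e$.

Finally, take $u=1/(2M+1)$ and $u'=1$. Since $5eM(2M+1)\le36(M+1)^2$, we have $\sqrt{L(u)}\le\Lambda(M-1)$. By Eq. (S7),

$$
v(1)=X+\frac X{2M}\le X+\Lambda(M-1).
$$

In case (a), $M-1=\sqrt P+\Theta$, and bounding $X$ by Eq. (S6) gives Eq. (4). In case (b), $M-1=\sqrt P+\Xi$, and the first inequality in Eq. (S7) gives Eq. (5). ∎

**IV. Thermodynamic and finite-time forms:** Orient each edge that has a nonzero net count so that $j_e=n_{xy}-n_{yx}>0$, and set $\alpha_e=\ln(n_{xy}/n_{yx})>0$. The flow decomposition gives

$$
j_e=j_e^0+\sum_{c\ni e}J_c,
$$

with at most $\kappa$ cycles. The path part $j^0\ge0$ has total flux $\frac12\sum_x|p_x(t)-p_x(0)|\le1$. Hence $K_0:=\sum_ej_e^0\le\ell$.

On each of its edges, give cycle $c$ the fraction $J_c/j_e$ of both $n_{xy}$ and $n_{yx}$. This family is admissible, and

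$$
\theta_c=\sum_{e\in c}\tanh\frac{\alpha_e}2,\qquad P=\sum_ej_e^0\tanh\frac{\alpha_e}2 .
$$

The factors $\bar p_x$ cancel around a cycle, so $\sum_{e\in c}\alpha_e=\mathcal F_c$. Thus $\theta_c\le\min(\mathcal F_c/2,N)$.

The entropy production is the time integral of $\sum_{x<y}\Phi(p_xw_{xy},p_yw_{yx})$, where $\Phi(f,b)=(f-b)\ln(f/b)$. This function is convex and homogeneous of degree one, so $\sum_ej_e\alpha_e\le\Sigma$. Subtracting the cycles gives $0\le\sum_ej_e^0\alpha_e\le\Sigma_0$. If $K_0=0$, then $P=0$. Otherwise, concavity of the hyperbolic tangent gives

$$
P\le K_0\tanh\frac{\Sigma_0}{2K_0}\le\ell\tanh\frac{\Sigma_0}{2\ell}.
$$

This proves Eq. (6).

For Eq. (10), let $\varphi$ be the angle between the unit vectors $\psi_i=\sqrt{p(t_i)}$. It is at most the length of the curve joining them [19]:

$$
\varphi\le\frac12\int_{t_1}^{t_2}\sqrt{I_F}\,dt\le\frac V2\ln\frac{t_2}{t_1}.
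$$

The vector $\zeta_i=(A-\langle A\rangle_i)\psi_i$ is orthogonal to $\psi_i$ and has norm $\Delta A_i$. This gives the known inequality [20]

$$
|\langle A\rangle_2-\langle A\rangle_1|\cos\varphi=|\zeta_1\cdot\psi_2-\psi_1\cdot\zeta_2|\le(\Delta A_1+\Delta A_2)\sin\varphi .
$$

Distinguishability therefore requires $\varphi\ge\pi/4$, and Eq. (10) follows.

**V. Biased chain:** Take states $0,\dots,\ell$ and rates with $k_+-k_-=1$ and $k_+/k_-=e^\alpha$, so that $k_++k_-=\coth(\alpha/2)$. Start at $x_0=\lceil\ell^{2/3}\rceil$ and observe at $t=\ell-2x_0$.

Until it reaches an end, the process coincides with a walk $Y_u$ on the integers. Reaching an end by time $t$ requires the martingale $Y_u-x_0-u$ to reach magnitude $x_0$. By Doob's inequality for its exponential, this has probability at most $2\exp(-C_\alpha\ell^{1/3})$, with $C_\alpha>0$. Consequently,

$$
\frac{d\langle x\rangle}{dt}=k_+(1-p_\ell)-k_-(1-p_0)=1+o(1),\qquad(\Delta x)^2\le t\coth\frac\alpha2+o(1).
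$$

Equation (1) then gives $t^2I_F\ge[1-o(1)]\,\ell\tanh(\alpha/2)$.

The chain has no cycles, and

$$
\Sigma=\alpha(\langle x\rangle-x_0)+S(t)\le\alpha\ell+\ln(\ell+1).
$$

Equations (4) and (6) therefore give the matching upper bound. Since $\alpha$ is arbitrary, chains achieve $[1-o(1)]\sqrt N$. They also achieve a positive value for each $N\ge2$, which gives the first term of the lower bound in Eq. (8).

**VI. Driven rings:** Take $R\ge4$ states with forward rate $2$ and backward rate $1$. Set $q=2\pi/R$, $\gamma=3(1-\cos q)$, and $\omega=\sin q$. The master equation has the solution

$$
p_x(u)=\frac1R\big[1+e^{-\gamma u}\cos(qx-\omega u)\big].
$$

Because $p_x\le2/R$,

$$
I_F\ge\frac R2\sum_x\dot p_x^2=\frac{\gamma^2+\omega^2}4\,e^{-2\gamma u}.
$$

At $t=1/\gamma$ we have $\omega t=\frac13\cot(\pi/R)\ge R/12$. Hence $t\sqrt{I_F}\ge R/(24e)$.

Now take $d=\lfloor\frac14\ln R\rfloor$ independent copies, and multiply the rates of the $k$th by $\sigma_k=1+3^{-k}$, for $k=1,\dots,d$. Fisher information is additive, so at the same time $t$,

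$$
t^2I_F\ge\frac{e^{-8/3}}{576}\,d\,R^2.\tag{S8}
$$

Expand $R^d$ times the joint distribution in complex exponentials, indexed by $\nu\in\{-1,0,1\}^d$. The absolute values of the coefficients sum to $2^d$. Each term with $\nu\ne0$ oscillates at the frequency $\omega\sum_k\nu_k\sigma_k$. This is an integer multiple of $3^{-d}\omega$. It is nonzero, because the largest $k$ with $\nu_k\ne0$ leaves a fraction with denominator $3^k$.

The time average of $e^{-zu}$ with $\operatorname{Re}z\ge0$ has modulus at most $2/(t|z|)$. Therefore

$$
R^d\bar p_x=1+\varepsilon_x,\qquad|\varepsilon_x|\le\eta:=\frac{2\cdot6^d}{\omega t},
$$

and $\eta\le1/6$ for large $R$.

Every line of states parallel to the $k$th axis is a cycle. Assign to it $f=\frac32W_k$ and $b=\frac12W_k$, where $W_k=\sigma_kt/R^d$. The leftover counts on an edge from $x$ to $y$ are

$$
W_k\big(\tfrac12+2\varepsilon_x\big)\qquad\text{and}\qquad W_k\big(\tfrac12+\varepsilon_y\big).
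$$

Both are positive, so the family is admissible, with $\Theta=R/2$. Their difference is at most $3\eta W_k$ in magnitude, and their sum is at least $W_k/2$. Summing over edges,

$$
P\le18\,\eta^2t\sum_k\sigma_k\le\frac{96\,d\,36^d}{\omega^2t}\le288\,d\,36^d=O(R),
$$

where we used $1/(\omega^2t)=3/(1+\cos q)\le3$ and $\ln36<4$.

The right-hand side of Eq. (4) is thus of order $R\sqrt{\ln R}$ and is dominated by its second term. By Eq. (S8), $t\sqrt{I_F}$ has the same order.
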